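# The optimal size of approximate multicover bifiltrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n$ points in $\mathbb R^d$, with $d\ge2$ fixed, we construct a simplicial $(1+\varepsilon)$-approximation of the entire multicover bifiltration with $O(n\varepsilon^{-d})$ simplices. We prove that this size is optimal whenever $n\ge1/\varepsilon$. Earlier linear-size constructions were exponential in the maximal order or in $1/\varepsilon$. For a single order $k$ we obtain size $O((n/k)\varepsilon^{-d})$, which is optimal for $1/\varepsilon\le k\le n/2$. For fixed $\varepsilon$, both constructions take $O(n\log n)$ time, regardless of the spread.

## 1. Introduction

Let $P$ be a set of $n\ge 2$ points, called *sites*, in Euclidean $\mathbb R^d$. Implicit constants depend only on $d$. Let $f_k(x)$ be the distance from $x$ to its $k$th nearest site. This function is 1-Lipschitz. The *multicover bifiltration* is
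$$\operatorname{Cov}(r,k)=\{x\in\mathbb R^d: f_k(x)\le r\}.$$

Let $K$ be an interval of orders $k$. A simplicial bifiltration indexed by $r\ge0$ and $k\in K$ is a *$(1+\varepsilon)$-approximation over $K$* if it is $(1+\varepsilon)$-homotopy-interleaved with $\operatorname{Cov}$. This means that, up to zigzags of natural objectwise homotopy equivalences, there is an interleaving that multiplies $r$ by $1+\varepsilon$ and leaves $k$ unchanged.

The *size* of a bifiltration counts each simplex once for every minimal grade at which it is present. The bifiltration is *1-critical* if each simplex has only one such grade.

### Previous results

- **Exact models** of size $O(n^{d+1})$ for generic $P$ are due to Corbet, Kerber, Lesnick and Osang [10], building on Edelsbrunner and Osang [11].
- **Buchet, Dornelas and Kerber** [5] approximate over $\{\mu\}$ or $\{1,\dots,\mu\}$ with $O\big(n\mu^{\mu(m+1)}(96/\varepsilon)^{\delta\mu(m+1)}\big)$ simplices of dimension $m$. Here $\delta$ is the doubling dimension of $P$. Their running time contains a term $n\mu\log n\log\Phi$, where $\Phi$ is the spread. They ask whether the exponential dependence on $\mu$ and the dependence on $\Phi$ can be removed.
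- **Alonso** [1] has the best previous result (see also the overview in [15]). For fixed $\varepsilon$, it handles all orders with size $O(n)$ in time $O(n\log\Phi)$. The complex subdivides a sparse Čech complex, so the hidden constant is at least $2^{\Omega(\varepsilon^{-d})}$. Indeed, on a suitable grid of $\Theta(\varepsilon^{-d})$ sites nothing is sparsified before all balls meet, and every nonempty subset becomes a vertex.

For $k=1$, Choudhary, Kerber and Raghvendra [8] obtain size $n\varepsilon^{-O(d)}$. For a single $k$, Har-Peled and Kumar [13] approximate the function $f_k$ by a data structure of size $(n/k)\varepsilon^{-O(d)}$. The sampling results of Kolbe and Mayr [14] give a different guarantee, with additive error in both radius and density.

### New results

**Theorem A.** Let $d\ge2$ and $0<\varepsilon\le1$. There is a 1-critical simplicial $(1+\varepsilon)$-approximation over $\{1,\dots,n\}$ of size $O(n\varepsilon^{-d})$, counting simplices of all dimensions. It can be computed in time $O\big(n\varepsilon^{-d}(\log n+\log^2(1/\varepsilon))\big)$.

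**Theorem B.** Under the same hypotheses, for every $1\le k\le n$ there is a simplicial $(1+\varepsilon)$-approximation over $\{k\}$ of size $O((n/k)\varepsilon^{-d})$. It can be computed within the same time bound.

**Theorem C.** Let $0<\varepsilon\le1$.

1. For $1\le\mu\le n$, there is a set of $n$ sites for which every $(1+\varepsilon)$-approximation over $\{1,\dots,\mu\}$ has size $\Omega(n\min(\mu,1/\varepsilon)^d)$.
2. For $1\le k\le n/2$, there is a set of $n$ sites for which every $(1+\varepsilon)$-approximation over $\{k\}$ has size $\Omega((n/k)\min(k,1/\varepsilon)^d)$.

Thus the optimal worst-case size for the whole bifiltration is $\Theta(n\varepsilon^{-d})$ when $n\ge1/\varepsilon$. Taking $\varepsilon=1/n$ also shows that the exact models of size $O(n^{d+1})$ are optimal.

Our results are Euclidean, whereas [1] also treats other norms and the subdivision-Rips bifiltration. Our exponent is $d$ rather than a function of $\delta$; Section 7 shows that it cannot be replaced by $O(\delta)$ in Theorem A. We do not claim that Theorem B is optimal for $k\ll1/\varepsilon$.

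### Method

We approximate $(x,k)\mapsto f_k(x)$ by convex functions on boxes in $\mathbb R^d\times\mathbb R$ and take a nerve. Quadtree approximation of distance functions is classical [12, 13], and grids were used for persistence in [8]. Stacking sets in an extra dimension is borrowed from [7, 5], although we stack along $k$ rather than $r$.

Uniform refinement would lose a logarithmic factor. We avoid this by refining only where $f_k$ may have a significant crease. The refined cubes are counted by a weighted pair bound (Lemma 8) for Theorem A and by an energy estimate (Lemma 10) for Theorem B. The lower bound counts long bars, as in [9, 15], but in the quotients between consecutive orders.

## 2. Landmarks and annuli

In Sections 2–6, $\varepsilon$ is a power of $1/2$ smaller than a suitable constant depending on $d$. It suffices to construct a $(1+O(\varepsilon))$-approximation. We work in *full mode*, $K=\{1,\dots,n\}$, or in *single mode*, $K=\{k\}$. Put $\kappa=\min K$.

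All *cubes* are closed dyadic cubes, of any scale. The *size* $s(Q)$ of a cube is its diameter, and $c(Q)$ is its centre. We write $s$ and $c$ when $Q$ is clear. Sites are assigned to cubes using the half-open versions. We sort the sites in Morton order, so that the sites of each cube are consecutive. Balls $B(x,r)$ are closed.

Let $Z_t$ consist of every $t$th site. The *landmarks* are the points of $Z=Z_t$ for $t=\lceil\kappa/2^{d+1}\rceil$. Then $|Z|=O(n/\kappa)$, and $Z=P$ if $\kappa=1$. Put $\Lambda=5\sqrt d$.

**Lemma 1.** Let $x\in\mathbb R^d$, $a\ge0$ and $b>0$.

(a) If $B(x,b)$ contains at least $\kappa$ sites, then $B(x,\Lambda b)$ contains a landmark.

(b) If no landmark $y$ satisfies $a<|y-x|\le\Lambda b$, then fewer than $\kappa$ sites $p$ satisfy $\Lambda a<|p-x|\le b$.

*Proof.* There is a union $U$ of at most $2^d$ half-open cubes, of side length in $(2b,4b]$, with $B(x,b)\subset U\subset B(x,\Lambda b)$. Define $V$ in the same way for the radius $a$, with $V=\{x\}$ if $a=0$. For (a), take $V=\emptyset$ instead.

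The sites of $U\setminus V$ form at most $2^{d+1}$ Morton intervals. If $U\setminus V$ contains no landmark, each interval has at most $t-1<\kappa/2^{d+1}$ sites. Both claims follow. ∎

We use the well-separated pair decomposition [6] in the following form. For a finite set $Y$, one can compute in time $O(|Y|\log|Y|)$ a set $E$ of $O(|Y|)$ pairs of points of $Y$ with this property: for all distinct $z,z'\in Y$, some $(y,y')\in E$ satisfies $|y-z|,|y'-z'|\le|z-z'|/20$.

**Lemma 2.** Let $L$ be a constant and $0<\theta\le1$. There are $O(|Y|\log(2/\theta))$ cubes for which $B(c,Ls)$ contains two points of $Y$ at distance at least $\theta s$.

*Proof.* For such a cube, some $(y,y')\in E$ satisfies $0.9\,\theta s\le|y-y'|\le2.2Ls$ and $|y-c|\le1.1Ls$. A given pair allows $O(\log(2/\theta))$ sizes and $O(1)$ cubes of each size. ∎

Now fix $L=10^5d\Lambda$. A cube is *$\theta$-busy* if $B(c,Ls)$ contains

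- two landmarks at distance at least $\theta s$, or
- a landmark $z$ with $\theta s\le f_\kappa(z)\le2Ls$.

By Lemma 2 and a direct count for the second condition,
$$\#\{\theta\text{-busy cubes}\}=O(|Z|\log(2/\theta)).\tag{1}$$

### Annuli

Annuli will cover the long ranges of scales in which nothing happens. For a nonempty $\Gamma\subset Z$ with first element $z$, put
$$D^*=\max(\operatorname{diam}\Gamma,\,f_\kappa(z)),\qquad G^*=\operatorname{dist}(\Gamma,Z\setminus\Gamma),$$
with $G^*=\infty$ for $\Gamma=Z$. For the sake of the algorithm, fix any estimates $D\in[D^*,C_0D^*]$ and $G\in[G^*/2,G^*]$, where $C_0\ge1$ is a constant.

Call $\Gamma$ a *cluster* if $D/\varepsilon\le G/(100d)$. Its *annulus* and *enlarged annulus* are
$$A_\Gamma=\Big\{x:\frac D\varepsilon\le\|x-z\|_\infty\le\frac G{100d}\Big\}\ \subset\ A_\Gamma^+=\Big\{x:\frac D{2\varepsilon}\le|x-z|\le\frac G{50}\Big\}.$$
In single mode every annulus is *active* at $k$. In full mode, $A_\Gamma$ is active at the orders $k\le|\Gamma|$. In both modes, activity at $k$ implies $f_k(z)\le D$.

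**Lemma 3.**

(a) There are $O(|Z|)$ clusters, and their enlarged annuli are pairwise disjoint.

(b) Let $\Gamma\subset Z$ be nonempty and $k\in K$. If $f_k(z)\le D$ and $|x-z|\le G/(100\sqrt d)$, then $\big|f_k(x)-|x-z|\big|\le\Lambda D$.

(c) If $k\in K$ and a cube $Q$ satisfies $f_k(c)\ge90s$, then $Q$ meets at most one annulus that is active at $k$ or $k-1$.

*Proof.* (a) A cluster has $G^*>\operatorname{diam}\Gamma$. So any two clusters are nested or disjoint, and there are at most $2|Z|$ of them.

For disjoint clusters $\Gamma,\Gamma'$ we have $G,G'\le|z-z'|$, so their enlarged annuli are disjoint. If $\Gamma'\subsetneq\Gamma$, then $G'\le D$. Hence $A^+_{\Gamma'}\subset B(z,2D)$, which misses $A_\Gamma^+$.

(b) The Lipschitz property gives $f_k(x)\le|x-z|+D$. For the lower bound, assume $x\ne z$. No landmark $y$ has $D<|y-z|\le2\Lambda|x-z|$. By Lemma 1(b), fewer than $k$ sites $p$ have $\Lambda D<|p-z|\le2|x-z|$. Every site with $|p-x|<|x-z|-\Lambda D$ is of this kind. Hence $f_k(x)\ge|x-z|-\Lambda D$.

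(c) Let $x\in Q\cap A_\Gamma$, where $A_\Gamma$ is active at $k$ or $k-1$. If $|x-z|\ge2s$, then $Q\subset A_\Gamma^+$, so $Q$ meets no other annulus.

Otherwise $D\le2\varepsilon s$, and so $B(z,D)\subset B(c,3s)$. The latter ball has fewer than $k$ sites, so $A_\Gamma$ is not active at $k$. We are therefore in full mode with $|\Gamma|=k-1$. This forces $\Gamma=P\cap B(c,3s)$, which determines $\Gamma$. ∎

Put $\theta_0=\varepsilon/(C_0d)$.

**Lemma 4.** Let $k\in K$ and $0<\theta\le 1$. Let $W$ be a cube of size $S$ and centre $c$ with $90S\le f_k(c)\le300S$, and suppose that $W$ is not $\theta$-busy. Then there is a site $z$ such that, for all $x\in W$,
$$|x-z|\ge80S\qquad\text{and}\qquad\big|f_k(x)-|x-z|\big|=O(\theta S).$$
If $\theta=\theta_0$, then $W$ lies in an annulus active at $k$.

*Proof.* Let $\Gamma=Z\cap B(c,LS)$. By Lemma 1(a), it has a point within $300\Lambda S$ of $c$. Its diameter is less than $\theta S$, so $\Gamma\subset B(c,301\Lambda S)$.

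Its first element $z$ satisfies $f_\kappa(z)\le f_k(z)\le2LS$. As $W$ is not $\theta$-busy, $f_\kappa(z)<\theta S$. Thus $D^*<\theta S$. Also $G\ge(L-301\Lambda)S/2$, so
$$|x-z|\le302\Lambda S\le G/(100d)\qquad(x\in W).$$

In full mode $\Gamma$ contains all sites of $B(c,300S)$, so $|\Gamma|\ge k$. Hence $f_k(z)\le D^*$ in both modes. It follows that $|x-z|\ge f_k(x)-f_k(z)\ge80S$ on $W$, and Lemma 3(b) gives the error bound.

If $\theta=\theta_0$, then $D/\varepsilon\le S/d\le\|x-z\|_\infty\le G/(100d)$ on $W$. So $\Gamma$ is a cluster, its annulus is active at $k$, and $W\subset A_\Gamma$. ∎

Using (1), fix a family $\mathcal W$ of $O(|Z|\log(1/\varepsilon))$ cubes that includes all $\theta_0$-busy cubes.

## 3. From bricks to a bifiltration

A function $g$ *fits $f_k$* on a set if $|g-f_k|\le C\varepsilon f_k$ there, where $C$ is a sufficiently large constant. A *brick* is a triple $(F,I,g)$ consisting of

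- a closed, possibly unbounded box $F\subset\mathbb R^d$;
- a nonempty interval of orders $I\subset K$, at which the brick is *active*;
- a continuous convex function $g$ that fits $f_k$ on $F$ for every $k\in I$.

Each annulus is a union of $2d$ boxes, possibly overlapping. By Lemma 3(b), these give $2d$ *annulus bricks* with $g(x)=|x-z|$, active whenever the annulus is. All other bricks will have a cube as their box and are called *cube bricks*.

**Proposition 5.** Suppose that $N$ cube bricks satisfy the following for every $k\in K$.

1. The cubes of the bricks active at $k$ have disjoint interiors and satisfy $f_k(c)\ge90s$. Together with the annuli active at $k$, they cover $\mathbb R^d$.
2. In full mode, any two of these cubes that meet differ in size by a factor of at most 2.

Then there is a 1-critical $(1+O(\varepsilon))$-approximation over $K$ of size $O(N+|Z|)$.

*Proof.* Put $\hat I=[\min I-\frac12,\max I+\frac12]$. For each brick $\beta=(F,I,g)$, including annulus bricks, define the compact convex set
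$$X_\beta(r,k)=\{x\in F:g(x)\le r\}\times\big(\hat I\cap[k,\infty)\big).$$
Our bifiltration is the nerve of these sets.

A set $\sigma$ of bricks occurs in it exactly when the boxes $F_\beta\times\hat I_\beta$, $\beta\in\sigma$, have a common point. It is then present exactly when
$$r\ge\min_{x\in\bigcap_{\beta\in\sigma}F_\beta}\ \max_{\beta\in\sigma}g_\beta(x)\qquad\text{and}\qquad k\le\min_{\beta\in\sigma}\max I_\beta.\tag{2}$$
So the bifiltration is 1-critical.

*Approximation.* The functorial nerve theorem [3] connects the nerve of finitely many closed convex sets to their union by homotopy equivalences that are natural under inclusions of covers. Our bifiltration is therefore equivalent to $X(r,k)=\bigcup_\beta X_\beta(r,k)$. Let
$$Y(r,k)=\bigcup_{j\in K,\ j\ge k}\operatorname{Cov}(r,j)\times\big([j-\tfrac12,j+\tfrac12]\cap[k,\infty)\big).$$
By fitting and covering, $X(r,k)\subset Y(\lambda r,k)$ and $Y(r,k)\subset X(\lambda r,k)$ for some $\lambda=1+O(\varepsilon)$.

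Since $\operatorname{Cov}(r,j)$ shrinks as $j$ grows, lowering the last coordinate deformation retracts $Y(r,k)$ onto $\operatorname{Cov}(r,k)\times\{k\}$. So the projection $Y\to\operatorname{Cov}$, which is natural in both parameters, is an objectwise homotopy equivalence.

*Size.* Since annuli are disjoint, $O(|Z|)$ simplices consist only of annulus bricks. For any other simplex $\sigma$, let $k$ be the largest value of $\min I$ among its cube bricks. Every brick of $\sigma$ is active at $k-1$ or $k$.

Call a cube brick *changing* if it is active at exactly one of these two orders. The simplex $\sigma$ contains at least one. Charge $\sigma$ to $(\beta,k)$, where $\beta$ is a changing brick of $\sigma$ with the smallest cube $Q$. For a given $\beta$ there are at most two possible values of $k$.

Every other cube in $\sigma$ has size at least $s(Q)/2$. For changing bricks this follows from the choice of $\beta$. The remaining cube bricks exist only in full mode, and they are active together with $\beta$, so condition 2 applies. At each order, at most $4^d$ active cubes of size at least $s(Q)/2$ meet $Q$.

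Finally, only one annulus can occur in the simplices charged to $(\beta,k)$. If $\beta$ is active at $k$, this is Lemma 3(c). If $\beta$ is active at $k-1$, apply Lemma 3(c) at $k-1$, noting that annuli active at $k$ are then also active at $k-1$. Each pair $(\beta,k)$ therefore receives $O(1)$ charges. ∎

## 4. All orders

### 4.1 The refinement rule

This subsection applies in both modes. Let $Q$ be a cube with centre $c$ and size $s$. For a site $p\ne c$, take the largest cube $R$ to which $p$ is assigned and which satisfies $s(R)\le\varepsilon\operatorname{dist}(c,R)$. Let $p^Q$ be the first site of $R$. If $p=c$, put $p^Q=p$. Then
$$|p^Q-p|\le\varepsilon|p-c|.$$
This *snapping* serves only to make the algorithm fast.

Let $P^Q$ be the multiset of snapped sites. Let $\rho=\rho_k(Q)$ be the $k$th smallest distance from $c$ to $P^Q$, rounded up to an integer power of $1+\varepsilon$ (zero stays zero). It is nondecreasing in $k$, and
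$$|\rho-f_k(c)|\le2\varepsilon\rho.\tag{3}$$

At order $k$, we call $Q$

- *coarse* if $\rho\le100s$;
- *conflicted* if it is not coarse and there are $p,q\in P^Q$ in the *shell* $\{y:\big||y-c|-\rho\big|\le5s\}$ with $s\|p-q\|_\infty\ge100\varepsilon\rho^2$;
- *split* if it is coarse or conflicted.

These properties depend on $k$ only through $\rho$. In a conflict we have $|p-q|\le2.1\rho$. Since $\varepsilon$ is small, every split cube therefore satisfies
$$\varepsilon\rho\le s/40.\tag{4}$$

**Lemma 6.** Let $Q'$ be a cube of size $2s$ that meets $Q$. If $Q$ is coarse at $k$, so is $Q'$. If $Q$ is split at $k$, so is $Q'$.

*Proof.* Suppose that $Q$ is split. We have $|c-c'|\le1.5s$, so (3) and (4) give $|\rho-\rho'|\le2s$. If $Q$ is coarse, then $\rho'\le102s$ and $Q'$ is coarse.

Otherwise let $p,q$ witness the conflict. They are sites, and snapping them for $Q'$ moves each by at most $1.1\varepsilon\rho\le s$. The resulting points $p',q'$ have distances to $c'$ within $5s+1.5s+2s+s<10s$ of $\rho'$. So they lie in the shell of $Q'$. Moreover,
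$$2s\|p'-q'\|_\infty\ge200\varepsilon\rho^2-4.4\varepsilon\rho s\ge199\varepsilon\rho^2\ge100\varepsilon\rho'^2.$$
Hence $Q'$ is coarse or conflicted. ∎

**Lemma 7.** Suppose that $Q$ is not split at $k$. Let $p\in P^Q$ be any point whose distance to $c$ rounds up to $\rho$. Then $x\mapsto|x-p|$ fits $f_k$ on $Q$.

*Proof.* Let $x\in Q$. Since $f_k(x)\ge\rho/2$, it suffices to prove $f_k(x)=|x-p|+O(\varepsilon\rho)$. If $s\le\varepsilon\rho$, this follows from (3) and the Lipschitz property. So assume $s>\varepsilon\rho$. Then $p$ lies in the shell.

Let $f^Q_k$ be the $k$th distance function of $P^Q$. Snapping changes the distance from $x$ to a site $q$ by at most $\varepsilon(|x-q|+s)$. Hence $f_k^Q(x)=f_k(x)+O(\varepsilon\rho)$.

Put $r=f_k^Q(c)$ and $\Delta=|x-p|-|c-p|$, so that $|r+\Delta-\rho|\le1.5s$. For $q\in P^Q$ in the shell, the gradient of $y\mapsto|y-q|-|y-p|$ on $Q$ has norm $O(|p-q|/\rho)$. As there is no conflict, this is $O(\varepsilon\rho/s)$. Therefore
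$$|x-q|=|c-q|+\Delta+O(\varepsilon\rho).$$
Points $q$ on the inner side of the shell have $|x-q|\le r+\Delta$. Points on the outer side have $|x-q|\ge r+\Delta$.

At least $k$ points of $P^Q$ have $|c-q|\le r$, and they all satisfy $|x-q|\le r+\Delta+O(\varepsilon\rho)$. At least $n-k+1$ have $|c-q|\ge r$, and they all satisfy $|x-q|\ge r+\Delta-O(\varepsilon\rho)$. Thus
$$f_k^Q(x)=r+\Delta+O(\varepsilon\rho)=|x-p|+O(\varepsilon\rho).\qquad∎$$

At order $k$, a *leaf* is a non-split cube with a split parent. A *Whitney cube* is a non-coarse cube with a coarse parent. We record three consequences.

**(W1)** The leaves at $k$ have disjoint interiors and cover $\{f_k>0\}$. The same holds for the Whitney cubes, and every leaf lies in a Whitney cube. Indeed, by Lemma 6, being split and being coarse pass to parents. All sufficiently large cubes containing a given point are coarse. If $f_k>0$ at that point, sufficiently small ones are not split, by (4).

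**(W2)** Leaves at $k$ that meet differ in size by a factor of at most 2. Suppose that a leaf of size $s$ meets a leaf $Q''$ of size at least $4s$. The parent of the first leaf meets a subcube of $Q''$ of size $4s$. By Lemma 6 this subcube is split, and hence so is $Q''$, a contradiction.

**(W3)** By (3), a Whitney cube of size $S$ satisfies $90S\le f_k(c)\le300S$. By Lemma 4, it belongs to $\mathcal W$ or lies in an annulus active at $k$. Also, if $f_k(x)=0$, then $k=1$ and $\{x\}$ is a cluster whose annulus contains $x$.

### 4.2 The bricks

Now work in full mode. For each cube $Q$, with parent $Q^+$, divide $K$ into maximal intervals $I$ on which both $\rho_k(Q)$ and $\rho_k(Q^+)$ are constant. Make $(Q,I)$ a brick if, for $k\in I$, the cube $Q$ is a leaf and
$$Q\subset W\quad\text{and}\quad80\,s(W)\le\rho_k(Q)\le310\,s(W)\quad\text{for some }W\in\mathcal W.\tag{5}$$
Its function is supplied by Lemma 7.

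A leaf whose Whitney cube belongs to $\mathcal W$ satisfies (5). Hence (3) and (W1)–(W3) give the hypotheses of Proposition 5. It remains to count the bricks.

### 4.3 Counting

Call an ordered pair $(U,V)$ of cubes of equal size $u$ *separated* if $2u\le\operatorname{dist}(U,V)\le8u$. Write $a$ and $b$ for the numbers of sites of $U$ and $V$.

**Lemma 8.** For every integer $t\ge1$,
$$\sum_{(U,V)\text{ separated},\ b\ge t}\min(a,t)=O(n).$$

*Proof.* If $b\ge t$, then $V$ contains a point of $Z_t$.

First consider the pairs for which some point of $Z_t$ lies within distance $u$ of $U$. Then $B(c(U),10u)$ contains two points of $Z_t$ at distance at least $u$. By Lemma 2 there are $O(n/t)$ such cubes $U$, each with $O(1)$ partners $V$. Each pair contributes at most $t$.

In every remaining pair, each site $p$ of $U$ satisfies $u<\operatorname{dist}(p,Z_t)\le10u$. For a given $p$ this leaves $O(1)$ sizes, and hence $O(1)$ pairs. So these pairs have $\sum a=O(n)$. ∎

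A *record* is a pair $(R,j)$ such that, for some $k$, the cube $R$ is conflicted at $k$ and $j=\lfloor\rho_k(R)/s(R)\rfloor$. By (4), every record has $100\le j\le1/\varepsilon$.

**Lemma 9.** Let $M$ be a power of two with $64\le M\le1/\varepsilon$. The number of records with $M\le j<2M$ is $O\big(nM^d\log^2(2/(\varepsilon M))\big)$.

*Proof.* Let $R$ have centre $c$ and size $s$. The record $(R,j)$ has two witnessing sites $p,q$. Their distances to $c$ are within $6s$ of $js$, and
$$100\varepsilon M^2s\le|p-q|\le5Ms.$$
Let $U,V$ be the cubes of $p,q$ whose common size $u$ lies in $(|p-q|/8,\,|p-q|/4]$. They form a separated pair. Name them so that $a\le b$. The ratio $\nu=u/s$ is a power of two in $[\varepsilon M^2,2M]$, so it takes $O(\log(2/(\varepsilon M)))$ values.

Fix $\nu$ and $(U,V)$. This fixes $s$. We bound the number of corresponding records in two ways.

- The centre $c$ lies within $O(Ms)$ of $U$, which leaves $O(M^d)$ cubes $R$. For each of them, $j$ has at most $M$ possible values. It also has $O(a)$ possible values, since $p$ determines $j$ up to $O(1)$ choices.
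- Fix one of the $ab$ pairs $(p,q)$. Since $\big||c-p|^2-|c-q|^2\big|=O(Ms^2)$, the centre lies within $O(Ms/\nu)$ of their bisector. This leaves $O(M^{d-1}(1+M/\nu))=O(M^d/\nu)$ cubes, each with $O(1)$ values of $j$.

The number of records is therefore $O(M^d\min(a,M,ab/\nu))$.

Let $t$ be the largest power of two with $t\le\min(b,M)$. We claim that
$$\min(a,M,ab/\nu)\le4\min(a,t)\min(1,t/\nu).$$
If $t\ge\nu/2$, this follows from $\min(a,M)\le2\min(a,t)$. Otherwise $t<M$, so $a\le b<2t$ and $ab/\nu\le4\min(a,t)\,t/\nu$.

Group the pairs $(U,V)$ by $t$ and apply Lemma 8. For fixed $\nu$, the number of records is
$$O(nM^d)\sum_{t=1,2,4,\dots,M}\min(1,t/\nu)=O\big(nM^d\log(2/(\varepsilon M))\big).$$
Summing over $\nu$ finishes the proof. ∎

**Proof of the size bound in Theorem A.** First consider bricks whose cube $Q$ has a coarse parent. Then $Q$ is a Whitney cube, and both $\rho_k(Q)$ and $\rho_k(Q^+)$ lie in $[90s,310s]$. By (5), $Q$ or its parent belongs to $\mathcal W$. Both radii are monotone in $k$ and take $O(1/\varepsilon)$ values in this range. So there are
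$$O(|\mathcal W|/\varepsilon)=O\big(n\varepsilon^{-1}\log(1/\varepsilon)\big)=O(n\varepsilon^{-d})$$
such bricks.

Every other brick has a conflicted parent and so determines a record $(Q^+,j)$. By (3) and (4), both of its radii lie within $O(s(Q^+))$ of $j\,s(Q^+)$. Each therefore has $O(1/(\varepsilon j))$ possible values. By monotonicity, a record accounts for $O(1/(\varepsilon j))$ bricks. Writing $M=2^{-i}/\varepsilon$, Lemma 9 bounds the total by
$$\sum_MO\Big(\frac{nM^{d-1}}\varepsilon\log^2\frac2{\varepsilon M}\Big)=O(n\varepsilon^{-d})\sum_{i\ge0}2^{-i(d-1)}(i+1)^2=O(n\varepsilon^{-d}),$$
since $d\ge2$. Now apply Proposition 5. ∎

## 5. One order

Work in single mode. We subdivide each Whitney cube $W\in\mathcal W$ separately. Let $S=s(W)$, and call cubes of size $\varepsilon S$ *fine*. Move each site to the first site of its fine cube, and let $\tilde f$ be the resulting $k$th distance function. Then $|\tilde f-f_k|\le\varepsilon S$.

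For a subcube $Q\subset W$, let $g_Q$ be the affine function that agrees with $\tilde f$ at the lowest corner of $Q$ and its $d$ adjacent corners. *Accept* $Q$ if
$$|g_Q-\tilde f|\le8(d+1)\varepsilon S$$
at all vertices of fine cubes in $Q$. Start with $W$, and replace each rejected cube by its children.

Suppose that $f_k$ is within $3\varepsilon S$ of an affine function $\alpha$ on $Q$. Then $|\tilde f-\alpha|\le4\varepsilon S$ and $|g_Q-\alpha|\le4(2d+1)\varepsilon S$ on $Q$, so $Q$ is accepted. In particular, every fine cube is accepted.

If $Q$ is accepted, then $|g_Q-f_k|=O(\varepsilon S)$ on all of $Q$, since $g_Q$ is affine and $f_k$ is Lipschitz. So $g_Q$ fits $f_k$. By (W1) and (W3), the accepted cubes give bricks that satisfy the hypotheses of Proposition 5. Each $W$ yields at most $\varepsilon^{-d}$ of them. The next lemma shows that most yield far fewer.

**Lemma 10.** If $W$ is not $\theta$-busy, it yields $O(\varepsilon^{-d/2}+\theta^{1/3}\varepsilon^{-d})$ bricks.

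*Proof.* Take $z$ from Lemma 4, and put
$$w(x)=|x-z|-f_k(x),\qquad e(x)=\frac{x-z}{|x-z|}.$$
Since $|\nabla f_k|\le1$, almost everywhere on $W$ we have
$$|\nabla w|^2=|e-\nabla f_k|^2\le2-2\,e\cdot\nabla f_k=2\,e\cdot\nabla w.$$
On $W$ we also have $|w|=O(\theta S)$ and $\operatorname{div}e=(d-1)/|x-z|=O(1/S)$. Integration by parts gives
$$\int_W|\nabla w|^2\le2\int_{\partial W}|w|+2\int_W|w|\operatorname{div}e=O(\theta S^d).\tag{6}$$

It suffices to count rejected cubes. There are $O(\varepsilon^{-d/2})$ subcubes of size greater than $\sqrt\varepsilon S$. So let $Q$ be a rejected cube of size $hS$ with $\varepsilon<h\le\sqrt\varepsilon$.

The Hessian of $|x-z|$ has norm at most $1/(80S)$ on $W$. Hence $|x-z|$ is within $\varepsilon S$ of an affine function on $Q$. Let $\bar w$ be the mean of $w$ on $Q$. Since $Q$ is rejected, $|w(x_0)-\bar w|>\varepsilon S$ at some $x_0\in Q$.

As $w$ is 2-Lipschitz, $|w-\bar w|\ge\varepsilon S/2$ on $Q\cap B(x_0,\varepsilon S/4)$. This set has volume $\Omega((\varepsilon S)^d)$. The Poincaré inequality on a cube now gives
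$$(hS)^2\int_Q|\nabla w|^2=\Omega\Big(\int_Q|w-\bar w|^2\Big)=\Omega\big((\varepsilon S)^{d+2}\big).$$

By (6), there are $O(\theta h^2\varepsilon^{-d-2})$ rejected cubes of size $hS$. There are also at most $h^{-d}$. The geometric mean of these two bounds, with weights $1/3$ and $2/3$, is
$$O\big(\theta^{1/3}\varepsilon^{-d}(\varepsilon/h)^{(2d-2)/3}\big).$$
Since $d\ge2$, the sum over dyadic $h>\varepsilon$ is $O(\theta^{1/3}\varepsilon^{-d})$. ∎

**Proof of the size bound in Theorem B.** Group the Whitney cubes in $\mathcal W$ by the least $i\ge0$ for which they are $2^{-i}$-busy. By (1), group $i$ has $O(|Z|(i+1))$ members.

For $i=0$, use the bound $\varepsilon^{-d}$ per cube. For $i\ge1$, use Lemma 10 with $\theta=2^{1-i}$. If no such $i$ exists, let $\theta\to0$ in Lemma 10. The number of bricks is
$$O(|\mathcal W|\varepsilon^{-d/2})+O(|Z|\varepsilon^{-d})\sum_{i\ge0}(i+1)2^{-i/3}=O((n/k)\varepsilon^{-d}).$$
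Now apply Proposition 5. ∎

## 6. Running time

We use the real RAM customary for compressed quadtrees [12]. Floors, logarithms, Morton comparisons and algebraic problems of constant size take constant time.

We also use two known data structures, each with $O(n\log n)$ construction time and $O(\log n)$ query time. One returns a 2-approximate nearest neighbour [2]. The other returns a constant-factor approximation of $f_\kappa$ [13, Section 3]. Put $\ell=\log_2(1/\varepsilon)$.

**The family $\mathcal W$.** Sort the sites, and compute $Z$, its pair set $E$, and estimates of $f_\kappa$ on $Z$. Following the proof of (1), list $O(\ell)$ cubes for each pair of $E$ and each landmark. Removing duplicates gives $\mathcal W$.

**Clusters.** The graph $(Z,E)$ is a 2-spanner, by induction on distance from the defining property of $E$. Hence every set with $G^*>2\operatorname{diam}\Gamma$, and in particular every cluster, occurs as a component in Kruskal's algorithm on this graph.

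For each component, its bounding box and the estimate of $f_\kappa(z)$ give a valid $D$. The edge that next merges the component has length in $[G^*,2G^*]$, so half its length is a valid $G$. This finds all clusters in time $O(n\log n)$.

**Local lists.** For $W\in\mathcal W$ of size $S$, take the $O(1)$ cubes of size $S$ that meet $B(c(W),1000S)$. List their nonempty subcubes of size $\varepsilon S$, each with its number of sites and its first site. Let $m_W=O(\varepsilon^{-d})$ be the length of this list.

Within one cube $U$ of size $S$, the number of entries is at most one plus the number of Morton-consecutive pairs of sites that lie in $U$ but in different subcubes. A given consecutive pair is counted for at most $\ell$ cubes $U$, and each $U$ serves $O(1)$ cubes $W$. Thus
$$\sum_{W\in\mathcal W}(m_W+1)=O(n\ell).\tag{7}$$
Each entry is found by binary search in $O(\log n)$ time.

**Bricks in full mode.** A brick satisfying (5) for $W$ has a split parent, so by (4) its cube has size at least $\varepsilon S$. It therefore suffices to process the parent of $W$ and $O(\varepsilon^{-d})$ subcubes of $W$. Only radii $\rho\in[70S,320S]$ are needed.

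Let $Q$ be one of these cubes. For a list entry at distance between $10S$ and $500S$ from $c(Q)$, all its sites have the same image $p^Q$, which is found by binary search in the list. Nearer sites matter only through their number, and farther sites do not matter.

Sorting the images by distance gives the relevant values of $\rho_k(Q)$ and their intervals of orders. A sliding window that maintains the extreme value of each coordinate in the shell decides all conflicts. This takes $O((m_W+1)\ell)$ time per cube. By (7), the total is $O(n\varepsilon^{-d}\ell^2)$. Each brick is found from at most two cubes $W$, and duplicates are removed by sorting.

**Bricks in single mode.** The same procedure decides whether $W$ is a Whitney cube. If it is, weighted selection in the list gives $\tilde f$ at each fine vertex in $O(m_W)$ time. The acceptance tests for $W$ take $O(\varepsilon^{-d}\ell)$ time. The total is again $O(n\varepsilon^{-d}\ell^2)$.

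**The nerve.** We follow the charging argument of Proposition 5. Sweep over $k$, keeping the cubes active at $k-1$ and at $k$ in two search trees in Morton order. For a changing brick with cube $Q$, locate the $4^d$ cubes of size $s(Q)/2$ that meet $Q$. This finds all relevant neighbouring cubes.

To find the relevant annulus, let $y$ be a 2-approximate nearest landmark to $c(Q)$. In both cases of the proof of Lemma 3(c), $y$ belongs to the cluster sought. In the first case, that cluster is the smallest one containing $y$ with $G\ge10|c(Q)-y|$. In the second case, it is the one containing $y$ with $k-1$ elements. Binary search along the chain of clusters containing $y$, using jump pointers, finds both candidates.

It remains to test $O(1)$ candidate simplices and to evaluate (2) for each, which is a problem of constant size. The cost is $O(\log n+\ell)$ per brick, including removal of duplicates. This completes the proofs of Theorems A and B. ∎

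## 7. Lower bounds

Let $0<\varepsilon\le1$ and $\lambda=1+\varepsilon$. For a nonempty $A\subset P$, let $r_A$ be the radius of its smallest enclosing ball, and put
$$r_A^+=\min_{q\in P\setminus A}r_{A\cup\{q\}},$$
with $r_P^+=\infty$. Call $A$ *isolated* if $r_A^+>\lambda^2r_A$.

**Lemma 11.** The size of any $\lambda$-approximation over $K$ is at least the number of isolated sets $A$ with $|A|\in K$.

*Proof.* Take homology over a field. Define the one-parameter module
$$U_k=\operatorname{coker}\big(H_0\operatorname{Cov}(\cdot,k+1)\to H_0\operatorname{Cov}(\cdot,k)\big),$$
where $\operatorname{Cov}(\cdot,n+1)=\emptyset$. A basis of $U_k(r)$ is given by the components of $\operatorname{Cov}(r,k)$ that miss $\operatorname{Cov}(r,k+1)$.

The space $\operatorname{Cov}(r,k)$ is the union of the convex lenses $\bigcap_{p\in A}B(p,r)$ with $|A|=k$. Distinct lenses meet only inside $\operatorname{Cov}(r,k+1)$. So the components in question are exactly the lenses with $r_A\le r<r_A^+$. Hence $U_k$ is the direct sum of the interval modules $[r_A,r_A^+)$ with $|A|=k$. Its submodule
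$$T_k(r)=\operatorname{im}\big(U_k(r/\lambda^2)\to U_k(r)\big)$$
has exactly one bar for each isolated $k$-set.

Let $N$ be the $H_0$ module of a finite approximation. Put $V_k=\operatorname{coker}(N(\cdot,k+1)\to N(\cdot,k))$, or $V_k=N(\cdot,k)$ if $k=\max K$. Then $V_k$ is generated by $v_k$ elements, where $v_k$ counts the minimal grades of vertices whose order coordinate is exactly $k$.

The interleaving induces a morphism $V_k(r/\lambda)\to U_k(r)$ whose image contains $T_k$. For pointwise finite-dimensional one-parameter modules, passing to a submodule or a quotient does not increase the number of bars [4]. So $T_k$ has at most $v_k$ bars. Summing over $k\in K$ proves the lemma. ∎

### A configuration with many isolated sets

Let $u_0,\dots,u_d$ be the unit vertices of a regular simplex centred at the origin. For $t$ near $\mathbf 1=(1,\dots,1)$, let $R(t)$ be the circumradius of the points $t_iu_i$. This function is smooth, symmetric and homogeneous of degree one. Hence $\partial_iR(\mathbf 1)=1/(d+1)$.

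By continuity, there is $\eta=\eta(d)>0$ such that for all $t\in[1,1+\eta]^{d+1}$:

- the circumcentre lies inside the simplex, so the circumball is its smallest enclosing ball;
- the circumball contains $B(0,1/2)$, and $R(t)\le2$;
- $\partial_iR(t)\ge1/(2(d+1))$ for every $i$.

Let $m$ be an integer with $1\le m\le\eta/(13(d+1)\varepsilon)$. A *gadget* consists of the sites
$$(1+j\eta/m)\,u_i\qquad(0\le i\le d,\ 1\le j\le m),$$
together with any number of *filler* sites in $B(0,1/2)$.

For $\mathbf j\in\{1,\dots,m\}^{d+1}$, let $A_{\mathbf j}$ consist of the fillers and the first $j_i$ sites on each ray $i$. Put $t_i=1+j_i\eta/m$. The circumball of the points $t_iu_i$ contains $A_{\mathbf j}$ by convexity, so $r_{A_{\mathbf j}}=R(t)$.

Adding any other site of the gadget increases the outermost position on one ray by at least $\eta/m$. The enclosing radius therefore grows by at least
$$\frac{\eta}{2(d+1)m}>6\varepsilon\ge(\lambda^2-1)R(t).$$
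So all $m^{d+1}$ sets $A_{\mathbf j}$ are isolated. They remain isolated when other sites are added sufficiently far away.

**Proof of Theorem C.** For part 1, take
$$m=\Big\lfloor\min\Big(\frac\mu{d+1},\ \frac\eta{13(d+1)\varepsilon}\Big)\Big\rfloor.$$
If $m\ge1$, use $\lfloor n/((d+1)m)\rfloor$ widely separated gadgets without fillers, and put the remaining sites far away. This gives $\Omega(nm^d)$ isolated sets of cardinality at most $\mu$. If $m=0$, then $\min(\mu,1/\varepsilon)=O(1)$, and the $n$ singletons of any $n$-point set suffice. In both cases Lemma 11 gives the bound.

For part 2, define $m$ in the same way with $k$ in place of $\mu$. Suppose $m\ge1$. By the pigeonhole principle, some value $\sigma\le(d+1)m\le k$ of $\sum_ij_i$ is attained by at least $m^d/(d+1)$ tuples. With $k-\sigma$ fillers, the gadget has at most $2k$ sites and $\Omega(m^d)$ isolated $k$-sets. Use $\lfloor n/(2k)\rfloor$ widely separated copies.

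If $m=0$, use instead $\lfloor n/k\rfloor$ widely separated groups of $k$ sites, each of which is isolated. In both cases, put the remaining sites far away and apply Lemma 11. ∎

**Remarks.** Isolation is an open condition, so the lower bounds also hold for point sets in general position.

A single gadget without fillers lies on $d+1$ lines, so its doubling dimension is $\delta\le\log_2(d+1)+O(1)$. With $m=\Theta(1/\varepsilon)$, it still requires size $\Omega(n\varepsilon^{-d})$. Hence no bound $C(d)\,n\,\varepsilon^{-c\delta}$ with an absolute constant $c$ can hold for the whole bifiltration.
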